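\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb C}
\newcommand{\cc}{\mathcal C}
\newcommand{\zz}{\mathcal Z}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\RP}{\mathbb{R}P}

\begin{document}
\title[Reconstruction of Tambara-Yamagami categories]{A short proof of the reconstruction theorem for Tambara-Yamagami categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev and Vainerman showed that the state sum invariants of 3-manifolds derived from $\TY(A,\chi,\nu)$ determine $|A|$, the odd part of $(A,\chi)$, and, unless $|A|$ is a positive power of $4$, the sign $\nu$. We give a short proof which uses neither the values of quadratic Gauss sums nor the classification of bicharacters. It rests on a limit of state sums to which only the invertible objects of the center contribute. The restriction on $|A|$ disappears, and an elementary supplement recovers the 2-primary part as well.
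\end{abstract}
\maketitle

\section*{Introduction}

The state sums of Turaev-Viro \cite{TV} and Barrett-Westbury \cite{BW} assign a number $|M|_\cc$ to a closed oriented 3-manifold $M$ and a spherical fusion category $\cc$ over $\C$. Fixing $\cc$, one gets a topological invariant. Fixing $M$, one gets an invariant of categories, and it is natural to ask how much of $\cc$ these numbers remember. Turaev and Vainerman \cite{TVa} studied this question for the categories of Tambara and Yamagami \cite{TY}.

Such a category $\TY(A,\chi,\nu)$ is built from a finite abelian group $A$, a sign $\nu=\pm1$, and a {\it bicharacter} $\chi:A\times A\to S^1$, that is, a non-degenerate symmetric bilinear pairing. Its monoidal equivalence class amounts to $\nu$ together with the isomorphism class of the pair $(A,\chi)$. This pair is the orthogonal sum of its $p$-primary parts $(A^{(p)},\chi^{(p)})$ over all primes $p$. Our aim is a simple proof of the following theorem.

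\begin{theorem}\label{thm-one}
Suppose that $\cc=\TY(A,\chi,\nu)$ and $\cc'=\TY(A',\chi',\nu')$ satisfy $|M|_\cc=|M|_{\cc'}$ for every closed oriented 3-manifold $M$. Then

(a) $|A|=|A'|$ and $\nu=\nu'$;

(b) $(A^{(p)},\chi^{(p)})\cong(A'^{(p)},\chi'^{(p)})$ for each odd prime $p$.
\end{theorem}

This is the main theorem of \cite{TVa}, except that there $\nu=\nu'$ is asserted only when $|A|$ is not a positive power of $4$. It determines the category when $|A|$ is odd, and the same was conjectured in \cite{TVa} for even $|A|$. Basak and Johnson \cite{BJ} proved the conjecture when $|A|$ is not a power of $2$. Our method also covers the remaining case, which as far as we know was open.

\begin{corollary}\label{cor-one}
Under the hypothesis of Theorem~\ref{thm-one}, the 2-primary parts are isomorphic too. Thus $\cc$ and $\cc'$ are monoidally equivalent.
\end{corollary}

The proofs in \cite{TVa} and \cite{BJ} work with the lens spaces $L_{k,1}$ alone. They evaluate quadratic Gauss sums prime by prime, extract from them a complete system of invariants of $\chi$, and invoke the classification of bicharacters \cite{Wa}, \cite{KK}. These lens spaces do not suffice in general, by an example of order $64$ in \cite{BJ}. We use more manifolds, as the hypothesis allows, and in return none of this arithmetic is needed.

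For a symmetric integer $r\times r$ matrix $B$, put
$$
G_B(\chi)=\sum_{(a_1,\ldots,a_r)\in A^r}\ \prod_{i,j=1}^r\chi(a_i,a_j)^{-B_{ij}}.
$$

\begin{theorem}\label{thm-two}
For each $B$ there are closed oriented 3-manifolds $M_{B,0},M_{B,1},\ldots$ such that for every $\cc=\TY(A,\chi,\nu)$ with $A\neq0$,
$$
G_B(\chi)=2^{-r}\lim_{g\to\infty}(2|A|)^{r+1-2gr}\,|M_{B,g}|_\cc .
$$
\end{theorem}

We never evaluate $G_B(\chi)$ for general $B$. Each of its summands is a character in the variable $B$, and the linear independence of characters directly produces a map $A\to A'$. On the odd part this map is the required isomorphism.

From \cite{TVa} we keep the starting point: the identification of $|M|_\cc$ with the surgery invariant of the center of $\cc$ \cite{TVi}, and the list of simple objects of this center \cite{GNN}. Several other ideas have earlier sources. The handle factor of Lemma~\ref{lemma-one} is familiar from the Verlinde formula and from the invariants of plumbed manifolds \cite[Chapters IV, X]{Tur}; Galindo \cite{Ga} uses such manifolds to realize graph partition functions. The limit imitates the dominance of the linear characters in the Frobenius-Mednykh formula for surfaces of large genus. Sums like $G_B$ are the abelian invariants of \cite{MOO}, \cite{De}, which Deloup and Gille \cite{DG} used in the opposite direction, to recover the linking pairing of a manifold. Recovering a finite structure from counts of maps into it is an idea of Lov\'asz \cite{Lo}.

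Section~\ref{sec-1} states the results we quote and proves Theorem~\ref{thm-two}. Sections~\ref{sec-2} and~\ref{sec-3} prove the two parts of Theorem~\ref{thm-one}. Section~\ref{sec-4}, on which that theorem does not depend, proves Corollary~\ref{cor-one}.

\section{The center and its surgery invariants}\label{sec-1}

Throughout this section $\cc=\TY(A,\chi,\nu)$, $n=|A|$, and $D=2n$.

\subsection{The center}\label{subsec-1}
The category $\cc$ has a simple object of dimension $1$ for each $a\in A$, with $a\otimes b=a+b$, and one more simple object $m$, of dimension $n^{1/2}$. Hence $\dim\cc=D$. We shall not need the associativity constraints.

Let $Q$ be the set of maps $\mu:A\to S^1$ such that $\mu(a+b)=\chi(a,b)\mu(a)\mu(b)$ for all $a,b$. The characters of $A$ act simply transitively on $Q$ by multiplication. By \cite[Proposition 4.1]{GNN}, in the conventions of \cite{TVa}, the simple objects of the center $\zz(\cc)$, their dimensions $d$, and their twists $\theta$ are as follows.

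(1) For each $a\in A$, two objects with underlying object $a$. They have $d=1$ and $\theta=\chi(a,a)^{-1}$.

(2) For each unordered pair of distinct $a,b\in A$, one object with underlying object $a\oplus b$. It has $d=2$ and $\theta=\chi(a,b)^{-1}$.

(3) For each $\mu\in Q$, two objects with underlying object $m$. They have $d=n^{1/2}$ and $\theta^2=\nu n^{-1/2}\sum_{a\in A}\mu(a)$.

Let $I$ be the set of these objects. (The opposite convention for the braiding inverts all twists, which has no effect on the proof of Theorem~\ref{thm-one}.)

\subsection{The surgery formula}\label{subsec-2}
Let $L\subset S^3$ be a framed oriented link with $r$ components, colored by $x=(x_1,\ldots,x_r)\in I^r$. We write $F(L;x)$ for its Reshetikhin-Turaev invariant, normalized so that the 0-framed unknot of color $y$ has value $d_y$. The category $\zz(\cc)$ is modular and anomaly-free of dimension $D^2$, and its surgery invariant is the state sum invariant of $\cc$; see \cite{Mug} and \cite[Theorems 5.4 and 17.1]{TVi}. Explicitly, if surgery on $L$ gives $M$, then
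\begin{equation}\label{surgery}
|M|_\cc=D^{-r-1}\sum_{x\in I^r}d_{x_1}\cdots d_{x_r}\,F(L;x).
\end{equation}

We use two standard properties of $F$, see \cite[Chapter II]{Tur}. First, the invariant of a connected sum along components of color $x\in I$ is the product of the two invariants divided by $d_x$. Second, the invariants $S_{x,y}$ of the 0-framed Hopf link satisfy
\begin{equation}\label{orth}
\sum_{z\in I}S_{x,z}\,S_{y^*,z}=D^2\,\delta_{x,y}\qquad(x,y\in I).
\end{equation}

\begin{lemma}\label{lemma-one}
Let $K$ be the 0-framed Borromean rings. For every $x\in I$,
$$\sum_{y,z\in I}d_y\,d_z\,F(K;x,y,z)=D^4/d_x .$$
\end{lemma}

\begin{proof}
A 0-framed meridian of color $z$ acts on a strand of color $w\in I$ as the scalar $S_{w,z}/d_w$. Summing over $z$ with weights $d_z=S_{\mathbf 1,z}$, we get $D^2\delta_{w,\mathbf 1}$ by \eqref{orth}. So the weighted meridian acts on $x\otimes x^*$ as $D^2$ times the projection onto the unit summand. In other words, it replaces two antiparallel strands of color $x$ by a cap and a cup, and contributes the factor $D^2/d_x$.

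Realize the components $K_1,K_2,K_3$ of $K$ as the ellipses
$$(\cos t,2\sin t,0),\qquad(0,\cos t,2\sin t),\qquad(2\sin t,0,\cos t).$$
The flat disc bounded by $K_3$ misses $K_2$ and is crossed by $K_1$ twice, in opposite directions. Summation over $z$ therefore removes $K_3$ and cuts $K_1$ along its short axis into two planar circles. These are oppositely oriented meridians of $K_2$. The resulting link is a connected sum of two Hopf links, with invariant $S_{x,y}S_{x^*,y}/d_y$. Our sum is thus $(D^2/d_x)\sum_yS_{x,y}S_{x^*,y}$, which equals $D^4/d_x$ by \eqref{orth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-two}}
For $i<j$, let $T_{ij}$ be the standard pure braid on $r$ strands in which the $i$-th and $j$-th strands link once. Let $L_B$ be the closure of $\prod_{i<j}T_{ij}^{B_{ij}}$, the factors taken in any fixed order, with framing $B_{ii}$ on the $i$-th component. To every component of $L_B$ attach $g$ copies of $K$ by connected sum along $K_1$. Define $M_{B,g}$ to be the result of surgery on this link of $r+2gr$ components.

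By Lemma~\ref{lemma-one}, each copy of $K$ attached to a component of color $x_i$ contributes the factor $D^4/d_{x_i}^2$ to the sum in \eqref{surgery}. Hence
$$
D^{r+1-2gr}\,|M_{B,g}|_\cc=\sum_{x\in I^r}(d_{x_1}\cdots d_{x_r})^{1-2g}\,F(L_B;x).
$$
Since $n>1$, the objects of types (2) and (3) have dimension greater than $1$. As $g\to\infty$, the right-hand side therefore tends to the sum of $F(L_B;x)$ over the colorings with all $x_i$ of type (1).

Take such a coloring, with underlying objects $a_1,\ldots,a_r\in A$. Then $x_i\otimes x_j$ is of type (1), with underlying object $a_i+a_j$. The double braiding of $x_i$ and $x_j$ is thus the scalar
$$\theta_{x_i\otimes x_j}\,\theta_{x_i}^{-1}\,\theta_{x_j}^{-1}=\chi(a_i,a_j)^{-2},$$
and $T_{ij}$, being conjugate to a double crossing of these two strands, acts by the same scalar. The $i$-th framing contributes $\chi(a_i,a_i)^{-B_{ii}}$, and $x_1\otimes\cdots\otimes x_r$ has dimension $1$. So $F(L_B;x)=\prod_{i,j}\chi(a_i,a_j)^{-B_{ij}}$. Every element of $A^r$ underlies $2^r$ colorings, and the limit is $2^rG_B(\chi)$. \qed

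\section{Proof of Theorem~\ref{thm-one}(a)}\label{sec-2}

Formula \eqref{surgery} for the empty link reads $|S^3|_\cc=(2|A|)^{-1}$. Hence $A$ and $A'$ have the same order $n$. It follows that
\begin{equation}\label{equal}
G_B(\chi)=G_B(\chi')\quad\text{for all }B.
\end{equation}
For $n>1$ this is Theorem~\ref{thm-two}, and for $n=1$ both sides equal $1$.

Surgery on the unknot with framing $2$ gives $\RP^3$, so $4n^2\,|\RP^3|_\cc=\sum_{x\in I}d_x^2\theta_x^2$. The objects of types (1) and (2) together contribute
$$2\sum_{a,b\in A}\chi(a,b)^{-2}=2\,G_J(\chi),\qquad\text{where } J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Those of type (3) contribute $2\nu n^{1/2}\sum_{a\in A}\sum_{\mu\in Q}\mu(a)$. By the orthogonality of characters, the inner sum is $n$ for $a=0$ and vanishes otherwise. We obtain
$$2n^2\,|\RP^3|_\cc=G_J(\chi)+\nu n^{3/2},$$
which is the case $k=2$ of the lens space formula of \cite{TVa}. Now \eqref{equal} gives $\nu=\nu'$. \qed

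\section{Proof of Theorem~\ref{thm-one}(b)}\label{sec-3}

\begin{lemma}\label{lemma-two}
Under the hypothesis of Theorem~\ref{thm-one}, for every prime $p$ there is a map $f:A^{(p)}\to A'^{(p)}$ such that for all $a,b\in A^{(p)}$,
\begin{equation}\label{gram}
\chi'(f(a),f(a))=\chi(a,a),\qquad\chi'(f(a),f(b))^2=\chi(a,b)^2.
\end{equation}
\end{lemma}

\begin{proof}
List all elements of $A^{(p)}$ as $a_1,\ldots,a_r$. View \eqref{equal} as an identity of functions on the additive group of symmetric integer $r\times r$ matrices. Both sides are sums of characters of this group, and distinct characters are linearly independent. So every character occurring on the left occurs on the right. In particular, there are $a'_1,\ldots,a'_r\in A'$ with
$$\prod_{i,j}\chi'(a'_i,a'_j)^{-B_{ij}}=\prod_{i,j}\chi(a_i,a_j)^{-B_{ij}}\quad\text{for all }B.$$
Take $B=-e_{ii}$ and $B=-e_{ij}-e_{ji}$, where the $e_{ij}$ are the matrix units. This gives $\chi'(a'_i,a'_i)=\chi(a_i,a_i)$ and $\chi'(a'_i,a'_j)^2=\chi(a_i,a_j)^2$. Let $f(a_i)$ be the $p$-primary component of $a'_i$. Passing to the $p$-primary components of the roots of unity in these equalities, we get \eqref{gram}.
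\end{proof}

\subsection{Proof of Theorem~\ref{thm-one}(b)}
Let $p$ be odd. Squaring is injective on the roots of unity of $p$-power order, so $\chi'(f(a),f(b))=\chi(a,b)$ for all $a,b\in A^{(p)}$. As $\chi^{(p)}$ is non-degenerate, $f$ is injective. By part (a), $|A^{(p)}|=|A'^{(p)}|$, so $f$ is bijective. Finally, $f(a+b)-f(a)-f(b)$ pairs trivially with every $f(c)$, hence with all of $A'^{(p)}$, and so is zero. Thus $f$ is a group isomorphism carrying $\chi^{(p)}$ to $\chi'^{(p)}$. \qed

\section{Proof of Corollary~\ref{cor-one}}\label{sec-4}

For an abelian group $H$, write $H_2=\{h\in H\,|\,2h=0\}$. Since $\chi$ is non-degenerate, $G_J(\chi)=n|A_2|$. So $|A_2|=|A'_2|$ by \eqref{equal}. From now on $A$ and $A'$ denote the 2-primary parts, and $f:A\to A'$ is the map of Lemma~\ref{lemma-two}. We have to correct the signs left undetermined by \eqref{gram}.

\subsection{The map $2f$}\label{double}
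If $f(a)-f(b)\in A'_2$, then $\chi(a-b,c)^2=1$ for all $c$, so $a-b\in A_2$. Since $|A/A_2|=|A'/A'_2|$, it follows that $f(A)$ meets every coset of $A'_2$. Consequently, if $u\in A'$ satisfies $\chi'(u,f(c))^2=1$ for all $c\in A$, then $2u=0$. This applies to $u=f(a+b)-f(a)-f(b)$, and to $u=f(a)$ with $a\in A_2$. Hence $2f$ is a homomorphism vanishing on $A_2$.

\subsection{Summands of order at least $4$}
In a decomposition of $A$ into cyclic groups, let $E$ be the sum of the summands of order $2$. Then $A_2\subset E+2A$ and $E\cap2A=0$. An element of $E$ orthogonal to $E$ is orthogonal to $A_2$. It thus lies in $A_2^\perp=2A$ and is zero. So there is an orthogonal splitting $A=E\oplus H$. Here $H\cong A/E$ is a direct sum of cyclic groups with generators $h_i$ of orders $m_i\geq4$. In particular $H_2\subset2H$, and $\chi$ is trivial on $H_2\times H_2$.

By \eqref{gram}, $\chi'(f(h_i),f(h_j))=\varepsilon_{ij}\,\chi(h_i,h_j)$ with $\varepsilon_{ij}=\varepsilon_{ji}=\pm1$ and $\varepsilon_{ii}=1$. Non-degeneracy on $H$ provides $u_i\in H_2$ such that $\chi(u_i,h_j)$ is $\varepsilon_{ij}$ for $j>i$ and $1$ for $j\leq i$. Then
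$$\chi(h_i+u_i,h_j+u_j)=\varepsilon_{ij}\,\chi(h_i,h_j)=\chi'(f(h_i),f(h_j)).$$
As $u_i\in H_2\subset 2H$, the elements $h_i+u_i$ again form a basis of $H$, with the same orders $m_i$. By Section~\ref{double}, $m_if(h_i)=2f(\frac{m_i}2h_i)=0$. Therefore $h_i+u_i\mapsto f(h_i)$ defines a homomorphism $H\to A'$. It preserves the bicharacters, hence is injective, and its image $H'$ is an orthogonal summand: $A'=E'\oplus H'$.

\subsection{Summands of order $2$}
We have $|E'|=|E|$ and $|E'_2|=|A'_2|/|H_2|=|E|$. So $E$ and $E'$ are vector spaces of the same dimension over $\Z/2\Z$. A non-degenerate symmetric bilinear form on such a space has a symplectic basis if it is alternating, and an orthonormal basis otherwise \cite{Al}. It remains to see that the forms on $E$ and $E'$ are of the same kind.

Since $\chi$ is trivial on $H_2\times H_2$, the form on $E$ is non-alternating exactly when $\chi(a,a)=-1$ for some $a\in A_2$. The same holds for $E'$ and $A'_2$. Given such an $a$, we have $f(a)\in A'_2$ by Section~\ref{double} and $\chi'(f(a),f(a))=-1$ by \eqref{gram}. The converse follows by exchanging $\cc$ and $\cc'$. Thus the forms on $E$ and $E'$ are isomorphic, and so are the 2-primary parts. Together with Theorem~\ref{thm-one}, this proves the corollary. \qed

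\end{document}
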